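\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\Cat{Cat}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\tn}{\widetilde{n}}

\title[Optimal integrality for lines in the mirror quintic]{Optimal integrality in open mirror symmetry for lines in the mirror quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

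\allowdisplaybreaks
\begin{document}

\begin{abstract}
Under assumptions on the Fukaya category of the quintic threefold, Haney identified the open Gromov--Witten potential of a pair of Lagrangian branes with the relative period of the van Geemen lines. His theorem places the resulting instanton numbers $n_d$ in $\sqrt{-3}\,\ZZ[\frac13]$. We show that the numbers $3^dn_d/(400\sqrt{-3})$ are positive integers with no common factor, determine exactly when the denominator $3^d$ is attained, and find their asymptotics. As statements about the relative period these results are unconditional, and they prove the integrality that Walcher observed in 2012. At the ramified prime $3$, the proof rests on $3$-adic identities for a hypergeometric series, which come from the reduction of a line on a quintic surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The period calculation of Candelas--de la Ossa--Green--Parkes~\cite{COGP91} contained two predictions. The first, proved by Givental~\cite{Giv96} and Lian--Liu--Yau~\cite{LLY97}, was that periods of the mirror quintic compute the genus zero Gromov--Witten invariants of the quintic. The second was that these rational numbers become integers once multiple covers are removed. This follows from the work of Ionel--Parker~\cite{IP18}. Away from small primes it also has a $B$-model explanation in terms of Frobenius~\cite{KSV06,BV23}.

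Both predictions have open string versions, in which periods are replaced by integrals over chains bounded by algebraic curves~\cite{MW09}. For the real quintic, the open mirror theorem is due to Pandharipande--Solomon--Walcher~\cite{PSW08}. Walcher~\cite{Wal12} then calculated the relative period of the van Geemen lines. Its coefficients lie in $\QQ(\sqrt{-3})$, its multiple cover formula is twisted by the nontrivial Dirichlet character $\chi$ modulo $3$, and growing powers of $3$ remain in the denominators after multiple covers are removed.

Haney~\cite[Theorem 1.1]{Han24} gave this series an enumerative meaning. Under three assumptions on the Fukaya category of the quintic~\cite[Assumptions B.1--B.3]{Han24}, he constructs two branes on an embedded Lagrangian submanifold whose open Gromov--Witten potentials differ by twice Walcher's series. He writes this difference as
\begin{equation}\label{eq:potential}
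\sum_{d=1}^{\infty}\tn_dQ^d=\sum_{d=1}^{\infty}n_d\sum_{k=1}^{\infty}\frac{\chi(k)}{k^2}Q^{kd},
\end{equation}
and the arithmetic conclusion of his theorem is that $n_d\in\sqrt{-3}\,\ZZ[\frac13]$ and $\tn_d\in\QQ(\sqrt{-3})$.

In this paper we sharpen that conclusion. Write $\Cat_k=\frac{1}{k+1}\binom{2k}{k}$ for the Catalan numbers.

\begin{theorem}\label{main}
Under the hypotheses of~\cite[Theorem 1.1]{Han24}, the coefficients of~\eqref{eq:potential} have the following properties.
\begin{itemize}
\item[(i)] For every $d\geq1$,
\[
N_d\coloneqq\frac{3^d\,n_d}{400\sqrt{-3}}
\]
is a positive integer, and the greatest common divisor of the $N_d$ is $1$.
\item[(ii)] We have
\[
N_{3k}\equiv\Cat_{k-1}\pmod 3,\qquad N_d\equiv3\binom{2d-2}{d-1}\pmod 9\quad\text{if }3\nmid d.
\]
In particular, the denominator of $n_d/\sqrt{-3}$ equals $3^d$ if and only if $d=3k$ and every ternary digit of $k$, other than the units digit, is $0$ or $1$.
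\item[(iii)] If $d_0$ is the largest divisor of $d$ prime to $30$, then $3^dd_0^2\,\tn_d/(40000\sqrt{-3})$ is a positive integer.
\item[(iv)] As $d\to\infty$, both $n_d/\sqrt{-3}$ and $\tn_d/\sqrt{-3}$ are asymptotic to $c_*d^{-5/2}q_*^{-d}$, with the constants $c_*$ and $q_*$ given in~\eqref{eq:constants}.
\end{itemize}
\end{theorem}

Thus the constant $400$ cannot be enlarged, the exponent of $3$ is attained for infinitely many $d$, and none of the invariants vanishes. The first few values are
\begin{align*}
N_1&=2100, & N_3&=25079738972500,\\
N_2&=167223075, & N_4&=4952068544414335875.
\end{align*}

\subsection{Background on the van Geemen potential}
We write the Dwork quintic as
\begin{equation}\label{eq:dwork}
X=\Bigl\{x_1x_2x_3x_4x_5-w\sum_{j=1}^5x_j^5=0\Bigr\}\subset\PP^4,\qquad z=w^5.
\end{equation}
Let $\omega$ be a primitive third root of unity. If $a^5+b^5=27$ and $ab=30w$, then $X$ contains the \emph{van Geemen line} $C(\omega,a,b)$ cut out by
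\[
x_1+\omega x_2+\omega^2x_3=0,\qquad 3x_4=a(x_1+x_2+x_3),\qquad 3x_5=b(x_1+x_2+x_3).
\]
With $\theta=z\,d/dz$, the Picard--Fuchs operator is
\[
\cL=\theta^4-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4).
\]
Put $A_n=(5n)!/n!^5$. The holomorphic period and the canonical coordinate are
\begin{equation}\label{eq:mirror}
\varpi=\sum_{n\geq0}A_nz^n,\qquad q=ze^{g/\varpi},\qquad\text{where }\ g=\sum_{n\geq1}A_n\Bigl(\sum_{j=n+1}^{5n}\frac5j\Bigr)z^n.
\end{equation}
We also set $J=\theta\log q$. Up to a constant, the inhomogeneous term attached to the van Geemen lines in~\cite[\S2.2]{Wal12} is
\begin{equation}\label{eq:f}
f=\frac{3}{640}\cdot\frac{Z(224+152Z-Z^2)}{(1-Z)^{5/2}},\qquad Z=\frac{z}{z_*},\qquad z_*=\frac{3}{400000}.
\end{equation}

\begin{definition}
Let $T\in z\QQ[[z]]$ be the unique solution of $\cL T=f$. The \emph{van Geemen potential} is $W=T/\varpi$. We define $\tm_d,m_d\in\QQ$ by
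\[
W=\sum_{d\geq1}\tm_dq^d=\sum_{d\geq1}m_d\sum_{k\geq1}\frac{\chi(k)}{k^2}q^{kd}=140000\,q+\frac{11148100000}{3}\,q^2+\cdots.
\]
\end{definition}

The series of~\cite[\S6.1]{Wal12} is $\sqrt{-3}\,W$. The only fact that we take from~\cite{Han24} is that~\eqref{eq:potential} equals $2\sqrt{-3}\,W$ with $Q=q$. We do not use the integrality statement made there. Theorem~\ref{main} therefore reduces to the following result, which involves no assumptions.

\begin{theorem}\label{mainB}
The numbers $n_d=2\sqrt{-3}\,m_d$ and $\tn_d=2\sqrt{-3}\,\tm_d$ satisfy \textup{(i)--(iv)} of Theorem~\ref{main}, with
\begin{equation}\label{eq:constants}
q_*=q(z_*)\approx7.54\cdot10^{-6},\qquad c_*=\frac{24}{5\sqrt{\pi}\,\varpi(z_*)J(z_*)^{3/2}}\approx2.68.
\end{equation}
\end{theorem}

From the computed coefficients, Walcher observed that $d^23^d\tm_d$ and $3^dm_d$ are integers~\cite[(6.14), (6.17)]{Wal12}. Theorem~\ref{mainB} proves both statements for all $d$. The closest earlier result that we know is due to Schwarz--Vologodsky--Walcher~\cite{SVW17}, who extend~\cite{SV09} to algebraic coefficients. Their theorem applies to general algebraic cycles and gives $p$-integrality outside a finite set of primes. That set depends on a semistable model of the family and the cycle, and it contains the ramified primes.

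\subsection{Frobenius and periods of a line}
The integrality is proved one prime at a time. For $p=2,5$ an elementary estimate suffices. For larger primes we prove the following.

\begin{theorem}\label{goodprimes}
For every prime $p\geq7$, we have $W(q)-\chi(p)p^{-2}W(q^p)\in\ZZ_p[[q]]$.
\end{theorem}

The use of Frobenius here is the method of~\cite{KSV06,SV09,SVW17}. To reach every $p\geq7$ without a semistable model, we work over the punctured disk and fix the constants of integration by the integrality of the closed instanton numbers.

The main difficulty is at $p=3$. The differential equation alone gives only $d^43^d\tm_d\in\ZZ_3$. Since $\chi(3)=0$, the multiple cover formula does nothing to remove the factor $d^4$. We remove it using three identities for the series
\begin{equation}\label{eq:phi}
\phi(t)=\sum_{k\geq0}c_kt^k={}_4F_3\Bigl(\tfrac7{10},\tfrac9{10},\tfrac{11}{10},\tfrac{13}{10};\tfrac32,\tfrac32,\tfrac32;\tfrac{3}{128}t\Bigr).
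\end{equation}

\begin{theorem}\label{identities}
The sums $\phi_i=\sum_{k\geq0}(k+\frac12)^ic_k$ converge in $\QQ_3$ and satisfy
\[
\phi_0=0,\qquad\phi_2=-\frac{11}{5^3}\,\phi_1,\qquad\phi_3=\frac{163}{5^6}\,\phi_1.
\]
\end{theorem}

To prove this, we view a van Geemen line as a curve in one member of a pencil of hyperplane sections of $X$. Such pencils are a familiar tool for computing superpotentials; see for example~\cite{JS09}. In a suitable integral model of the pencil, the reduction of the line modulo $\sqrt{-3}$ avoids the singular point of the special fiber and acquires an extra symmetry. These two facts force its $3$-adic period to be a multiple of $t^{1/2}\phi(t)$.

\begin{remark}
We do not remove the symplectic hypotheses from Theorem~\ref{main}. Ganatra--Sheridan~\cite{GS25} have constructed the cyclic open-closed map for the relative Fukaya category, and Abouzaid--Fukaya--Oh--Ohta--Ono~\cite{AFOOO26} have proved a generation criterion for compact symplectic manifolds. We have not transferred these results to the model used in~\cite{Han24}. See~\cite{HH26} for recent work on recovering open Gromov--Witten invariants from the Fukaya category. We also do not determine $\ord_3N_d$ when the relevant right-hand side in (ii) vanishes.
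\end{remark}

\section{Background on the Picard--Fuchs operator}\label{backgroundsect}
This section collects the closed string facts that we need. First, $q\in z+z^2\ZZ[[z]]$ by a theorem of Lian--Yau~\cite{LY98}; see also~\cite{KR10}. Hence $\ZZ[[z]]=\ZZ[[q]]$, and $\varpi$ and $J$ are units of this ring. Set
\[
\delta=q\frac{d}{dq}=J^{-1}\theta,\qquad Y=\frac{1}{(1-5^5z)\varpi^2J^3}=\sum_{n\geq0}Y_nq^n=1+575q+\cdots.
\]
The series $Y$ is the normalized Yukawa coupling.

Second, in the canonical coordinate the operator factors as
\begin{equation}\label{eq:factor}
\cL=\frac{J}{\varpi}\circ\delta^2\circ Y^{-1}\circ\delta^2\circ\frac1\varpi
\end{equation}
(see~\cite[\S5.6]{CK99}; the factor on the left is fixed by the leading coefficient of $\cL$). Therefore
\begin{equation}\label{eq:F}
\delta^2Y^{-1}\delta^2W=F,\qquad F\coloneqq\varpi f/J\in q\ZZ[\tfrac1{30}][[q]].
\end{equation}

Third, let $p\geq7$ and write $Y=1+\sum_{d}a_dd^3q^d/(1-q^d)$. Then $a_d\in\ZZ_p$ for all $d$, by Beukers--Vlasenko~\cite[\S1]{BV23}. In particular,
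\begin{equation}\label{eq:closed}
Y_{p^r}\equiv Y_{p^{r-1}}\pmod{p^{3r}}\qquad(r\geq1).
\end{equation}

We will also use the M\"obius inversion of the multiple cover formula,
\begin{equation}\label{eq:mobius}
m_d=\sum_{k\mid d}\frac{\mu(k)\chi(k)}{k^2}\,\tm_{d/k}.
\end{equation}

\section{The primes $2$ and $5$}\label{smallsect}
Expanding~\eqref{eq:f} by the binomial theorem gives $f=\sum_{n\geq1}f_nz^n$ with
\begin{equation}\label{eq:fn}
f_n=\frac{3}{40}\binom{2n-2}{n-1}(125n^2-75n+6)\Bigl(\frac{10^5}{3}\Bigr)^n.
\end{equation}
At the primes $2$ and $5$, the factor $10^{5n}$ outweighs the denominators introduced by solving the differential equation.

\begin{proposition}\label{twofive}
For $p=2,5$ and all $d$, we have $\tm_d\in20000\,\ZZ_p$ and $m_d\in200\,\ZZ_p$.
\end{proposition}

\begin{proof}
The coefficients of $T=\sum T_nz^n$ satisfy $T_n=(A_n/A_{n-1})T_{n-1}+f_n/n^4$. Thus
\[
T_n=A_n\sum_{k=1}^nb_k,\qquad b_k=\frac{f_k}{k^4A_k}=\frac{(k-1)!^5}{5\,(5k-1)!}\,f_k.
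\]
Since $\ord_5(5k-1)!=k-1+\ord_5(k-1)!$ and $\ord_5f_k\geq5k-1$, we have $\ord_5b_k\geq4k-1\geq3$.

Next, $b_1=3500/3$. For $k\geq2$, the binomial coefficient and the quadratic factor in~\eqref{eq:fn} are both even, so $\ord_2f_k\geq5k-1$. As $\ord_29!=7$, this gives $\ord_2b_2\geq2$. For $k\geq3$ it gives $\ord_2b_k\geq5\ord_2(k-1)!\geq5$.

Hence $b_k\in500\,\ZZ_p$ for both primes. Also $120\mid A_n$ for $n\geq1$, because $A_n/5!$ counts partitions of $5n$ objects into five blocks of equal size. Therefore $T\in20000\,\ZZ_p[[z]]$, and so $W\in20000\,\ZZ_p[[q]]$. Only squarefree $k$ contribute to~\eqref{eq:mobius}, which gives the assertion about $m_d$.
\end{proof}

\section{Frobenius at the primes of good reduction}\label{frobsect}
In this section we prove Theorem~\ref{goodprimes}. We first realize $f$ in an extension of Gauss--Manin connections defined over $\ZZ[\frac1{30}]$ with roots of unity adjoined. We then compute enough of the Frobenius action on it.

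\subsection{The extension attached to two lines}
Let $\zeta$ be a primitive fifth root of unity. Let $B$ be the affine curve $a^5+b^5=27$ over $\ZZ[\frac1{30},\omega,\zeta]$, with $ab(a^5-b^5)(1-5^5z)$ inverted, where $w=ab/30$. It is \'etale over the $z$-line. We regard $f$ as a function on $B$ by setting $(1-Z)^{1/2}=(a^5-b^5)/27$. The family~\eqref{eq:dwork} is smooth over $B$ and contains the disjoint lines
\[
C_+=C(\omega,a,b),\qquad C_-=C(\omega^2,\zeta a,\zeta^{-1}b).
\]
The second line is a translate of $C(\omega^2,a,b)$ under the group $(\ZZ/5)^3$ of diagonal symmetries of $X$.

Let $\Omega$ be the residue of the standard $4$-form on $\PP^4$ divided by the polynomial in~\eqref{eq:dwork}. Walcher's calculation (\cite[\S2.2]{Wal12}, see also~\cite[\S2]{LW12}) states that for a family of $3$-chains $\Gamma$ with boundary $C_+-C_-$,
\begin{equation}\label{eq:walcher}
\cL\Bigl(\frac1{2\pi i}\int_\Gamma\Omega\Bigr)=u_0\sqrt{-3}\,f,\qquad u_0\in\ZZ[\tfrac1{10}]^\times.
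\end{equation}
The references multiply the form by $(5/2\pi i)^3$ and pass to the quotient by $(\ZZ/5)^3$. The resulting powers of $2$ and $5$ are absorbed in $u_0$, whose value will not matter.

Let $H$ be the $(\ZZ/5)^3$-invariant summand of $H^3_{\mathrm{dR}}(X/B)$. It carries the Hodge filtration, a perfect alternating pairing $\langle\cdot,\cdot\rangle$, and the Gauss--Manin connection, through which $\theta$ and $\delta$ act. In the Jacobian ring we have $5wx_j^5=x_1\cdots x_5$, so the invariants of degree $5k$ are generated by $(x_1\cdots x_5)^k$. By Griffiths' description of Hodge cohomology, which applies because $30$ is invertible, $\Fil^{3-k}H$ is free on $\Omega,\dots,\theta^k\Omega$ for $0\leq k\leq3$.

It follows that over $\ZZ[\frac1{30}]((w))$ the classes
\[
e_3=\Omega/\varpi,\qquad e_2=\delta e_3,\qquad e_1=Y^{-1}\delta e_2,\qquad e_0=\delta e_1
\]
form a basis with $e_j\in\Fil^j$. We have $\delta e_0=0$ by~\eqref{eq:factor}. Thus for $v=\sum v_je_j$,
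\begin{equation}\label{eq:conn}
\delta v=(\delta v_3)e_3+(\delta v_2+v_3)e_2+(\delta v_1+Yv_2)e_1+(\delta v_0+v_1)e_0.
\end{equation}

We will repeatedly use the fact that a $q$-series in the image of $\delta$ has no constant term. As a first example, the derivatives of $\langle e_0,e_1\rangle$, $\langle e_0,e_2\rangle$ and $\langle e_0,e_3\rangle$ are $0$, $Y\langle e_0,e_1\rangle$ and $\langle e_0,e_2\rangle$. Hence the first two pairings vanish and the third is a constant $u_1$. Since the pairing is perfect, $u_1\in\ZZ[\frac1{30}]^\times$.

Let $\widehat X$ be the blowup of $X$ along $C_+\sqcup C_-$, with exceptional divisor $\mathcal E$. The residue sequence gives an extension
\[
0\to H^3_{\mathrm{dR}}(X/B)\to H^3_{\mathrm{dR}}(\widehat X/B,\log\mathcal E)\to\cO_B\to0.
\]
Its last term is the kernel of $H^2_{\mathrm{dR}}(\mathcal E/B)\to H^4_{\mathrm{dR}}(\widehat X/B)$, which is generated by a divisor class on $\mathcal E$ lifting $C_+-C_-$. Pushing out along the projection to $H$ gives an extension $\widehat H$ of $\cO_B$ by $H$. The Hodge filtration of $\widehat X$ injects into its de Rham cohomology, so $1\in\cO_B$ has a lift in $\Fil^2\widehat H$.

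\begin{lemma}\label{lift}
There is a lift $e\in\Fil^2\widehat H$ of $1$ such that $\theta e=u\sqrt{-3}\,f\,\Omega$ for some $u\in\ZZ[\frac1{30}]^\times$. Equivalently, $\delta e=u\sqrt{-3}\,Fe_3$.
\end{lemma}

\begin{proof}
For any lift $e\in\Fil^2$, Griffiths transversality gives $\theta e\in\Fil^1H$. By subtracting multiples of $\theta\Omega$ and $\Omega$ from $e$, we arrange that $\theta e=\gamma\Omega$ for a function $\gamma$ on $B$.

We compute $\gamma$ over $\mathbb C$, for small $z$. Subtracting from $e$ the flat lift defined by $\Gamma$ gives a local section $\nu=\sum\nu_je_j$ of $H$ with $\theta\nu=\gamma\Omega$. This section represents the normal function of $C_+-C_-$, so that
\[
\pm\frac1{2\pi i}\int_\Gamma\Omega=\langle\nu,\Omega\rangle=u_1\varpi\nu_0.
\]
By~\eqref{eq:conn} we have $\delta^2Y^{-1}\delta^2\nu_0=-\gamma\varpi/J$. Hence $\cL\langle\nu,\Omega\rangle=-u_1\gamma$ by~\eqref{eq:factor}, and the lemma follows from~\eqref{eq:walcher}.
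\end{proof}

\subsection{The Frobenius matrix}
Fix $p\geq7$, and let $\cO$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Let $R$ be the $p$-adic completion of $\cO((w))=\cO((q^{1/5}))$. Let $\sigma$ be the Frobenius lift on $R$ that extends the one on $\cO$ and sends $q^{1/5}$ to $q^{p/5}$. Solving $a^5=\frac{27}2(1+\sqrt{1-Z})$ in $\cO[[w]]$ gives an $R$-point of $B$. We write $H_R$ and $\widehat H_R$ for the pullbacks.

Logarithmic crystalline cohomology provides a $\sigma$-linear map $\Phi$ on $\widehat H_R$ that preserves $H_R$. It has the following standard properties~\cite{BO78,Fal89}:
\begin{itemize}
\item $\delta\Phi=p\,\Phi\delta$;
\item $\Phi(\Fil^j)\subset p^j\widehat H_R$ for $j\leq3$;
\item $\langle\Phi v,\Phi v'\rangle=p^3\langle v,v'\rangle^\sigma$ for $v,v'\in H_R$;
\item $\Phi(1)=p^2$ in the quotient $\widehat H_R/H_R=R$.
\end{itemize}
Put $E_j=p^{-j}\Phi e_j\in H_R$. Then
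\begin{equation}\label{eq:E}
\delta E_3=E_2,\qquad\delta E_2=Y^\sigma E_1,\qquad\delta E_1=E_0,\qquad\delta E_0=0.
\end{equation}

Reading the coordinates in~\eqref{eq:conn} from left to right gives two facts about an element $v\in H_R$.
\begin{itemize}
\item[(a)] If $\delta v$ has coordinates in $\cO[[q]]$, then so does $v$.
\item[(b)] If $\delta v$ lies in the span of the $e_i$ with $i<j$, where $0\leq j\leq 3$, then $v_i=0$ for $i>j$ and $v_j$ is constant.
\end{itemize}

\begin{lemma}\label{matrix}
We have $E_j\in e_j+\sum_{i<j}\cO[[q]]e_i$ for all $j$. Moreover, $E_1=e_1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:E}, (a) and (b), we have $E_j\in\lambda_je_j+\sum_{i<j}\cO[[q]]e_i$ for constants $\lambda_j$. Comparing constant terms of the $e_{j-1}$-coordinates in~\eqref{eq:E} shows that the $\lambda_j$ have a common value $\lambda$. From $\langle E_0,E_3\rangle=u_1^\sigma=u_1$ we get $\lambda^2=1$.

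Modulo $p$ and $\Fil^1$, the map $\Phi$ is the Frobenius on $H^3(\cO_X)$. It multiplies the generator $\Omega^\vee$ dual to $\Omega$ by the Hasse invariant $\mathrm{Ha}$. This is the coefficient of $(x_1\cdots x_5)^{p-1}$ in the $(p-1)$st power of the polynomial in~\eqref{eq:dwork}, so $\mathrm{Ha}\in1+w\mathbb F_p[w]$. Since $e_0$ reduces to $u_1\varpi\Omega^\vee$, we obtain $\lambda\equiv\varpi^{p-1}\mathrm{Ha}$. Setting $w=0$ gives $\lambda=1$.

Now write $E_1=e_1+ce_0$ and $E_2=e_2+v_1e_1+v_0e_0$. The equations~\eqref{eq:E} say that
\[
\delta c=0,\qquad\delta v_1+Y=Y^\sigma,\qquad\delta v_0+v_1=cY^\sigma.
\]
Thus $\delta^2v_0=Y-Y^\sigma+c\,\delta(Y^\sigma)$. Taking the coefficient of $q^{p^r}$ and using~\eqref{eq:closed}, we find that $cY_{p^{r-1}}\equiv0\pmod{p^r}$. On the other hand $Y_{p^{r-1}}\equiv575=5^2\cdot23\pmod{p^3}$, so $\ord_pY_{p^{r-1}}\leq1$. Letting $r\to\infty$ gives $c=0$.
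\end{proof}

\begin{proof}[Proof of Theorem~\ref{goodprimes}]
Define $\nu=\sum\nu_je_j$, with coordinates in $q\,\cO[\frac1p][[q]]$, by
\[
\nu_0=-u\sqrt{-3}\,W,\qquad\nu_1=-\delta\nu_0,\qquad\nu_2=-Y^{-1}\delta\nu_1,\qquad\nu_3=-\delta\nu_2.
\]
Then $\delta\nu=\delta e$ by~\eqref{eq:F}, \eqref{eq:conn} and Lemma~\ref{lift}. Lemma~\ref{matrix} allows us to apply $\Phi$ to $\nu$. Set
\[
\beta=p^{-2}\Phi e-e\in H_R,\qquad\beta'=p^{-2}\Phi\nu-\nu.
\]
These have the same derivative $p^{-1}\Phi\delta e-\delta e$, whose coordinates lie in $\cO[[q]]$. By (a), the coordinates of $\beta$ lie in $\cO[[q]]$. By the argument for (b), $\beta-\beta'$ is a constant multiple of $e_0$. Since $\beta'$ has no constant term, we conclude that
\[
\beta'=p\,\nu_3^\sigma E_3+\nu_2^\sigma E_2+p^{-1}\nu_1^\sigma e_1+p^{-2}\nu_0^\sigma e_0-\nu
\]
has coordinates in $\cO[[q]]$.

The $e_3$-coordinate is $p\nu_3^\sigma-\nu_3$. Induction on the exponent of $q$ therefore gives $\nu_3\in\cO[[q]]$. The $e_2$-coordinate then shows that $\nu_2^\sigma-\nu_2$ is integral, and hence so is $\nu_2$. Finally, the $e_0$-coordinate shows that $p^{-2}\nu_0^\sigma-\nu_0$ is integral. This is the assertion, because $u$ is a rational $p$-adic unit and $\sigma(\sqrt{-3})=\chi(p)\sqrt{-3}$.
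\end{proof}

\section{Periods of a line and the prime $3$}\label{threesect}
We prove Theorem~\ref{identities} in \S\ref{complexsub} and \S\ref{adicsub}, and apply it to $W$ in \S\ref{abelsub}. Put
\[
\kappa=5^5z_*=\frac3{128},\qquad\cP(\theta)=\prod_{j=1}^4\Bigl(\theta+\frac j5\Bigr)=\theta^4+2\theta^3+\frac75\theta^2+\frac25\theta+\frac{24}{625},
\]
so that $\cL=\theta^4-\kappa Z\cP(\theta)$. The coefficients of~\eqref{eq:phi} are determined by $c_0=1$ and
\begin{equation}\label{eq:rec}
(k+1)(k+\tfrac32)^3c_{k+1}=\kappa\,\cP(k+\tfrac12)\,c_k.
\end{equation}

\subsection{The complex period}\label{complexsub}
Substituting $x_4=ax_0$ and $x_5=bx_0$ in~\eqref{eq:dwork}, with $ab=30w$ and $\tau=a^5+b^5$, gives the surfaces
\[
S_\tau=\{x_1^5+x_2^5+x_3^5+\tau x_0^5-30x_0^2x_1x_2x_3=0\}\subset\PP^3.
\]
Put $t=(\tau/27)^2$ and $\vartheta=t\,d/dt$. The surface $S_\tau$ is smooth unless $t=0$ or $\kappa t=1$. In particular $S_{27}$ is smooth. It contains the line
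\[
C=\{x_1+\omega x_2+\omega^2x_3=0,\ 3x_0=x_1+x_2+x_3\}.
\]
Let $\alpha_\tau$ be the holomorphic $2$-form on $S_\tau$ obtained as the residue of $x_0\,\mathrm{vol}$ divided by the defining polynomial, where $\mathrm{vol}$ is the standard $3$-form on $\PP^3$. For $\tau$ near $27$, let $\Pi(\tau)$ be $(2\pi i)^{-1}$ times the period of $\alpha_\tau$ over the parallel transport of $[C]$.

\begin{lemma}\label{ode}
We have $\vartheta^4(\vartheta-\frac12)\Pi=\kappa t\,(\vartheta+1)\cP(\vartheta)\Pi$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the integral of
\[
\frac{x_0\,\mathrm{vol}}{a_1x_1^5+a_2x_2^5+a_3x_3^5+\tau x_0^5-\lambda x_0^2x_1x_2x_3}
\]
over a tube around $C$, for $(a_1,a_2,a_3,\tau,\lambda)$ near $(1,1,1,27,30)$. Rescaling the coordinates shows that $\lambda\mathcal I$ depends only on $a_1a_2a_3\tau^2/\lambda^5$. Differentiating under the integral sign gives $(\partial_{a_1}\partial_{a_2}\partial_{a_3}\partial_\tau^2+\partial_\lambda^5)\mathcal I=0$. At $a_j=1$ and $\lambda=30$, this reads
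\[
\vartheta^3\cdot2\vartheta(2\vartheta-1)\Pi=\frac{3t}{10^5}\prod_{j=1}^5(5\vartheta+j)\,\Pi.\qedhere
\]
\end{proof}

\begin{lemma}\label{jet}
At $\tau=27$ we have $\Pi=0$, $\vartheta\Pi\neq0$, and
\[
\vartheta^2\Pi=-\frac{11}{5^3}\,\vartheta\Pi,\qquad\vartheta^3\Pi=\frac{163}{5^6}\,\vartheta\Pi.
\]
\end{lemma}

\begin{proof}
In the chart $x_0=1$, write $x_j=r+\omega^{j-1}v+\omega^{2j-2}v'$ for $j=1,2,3$. Then $C=\{r=1,\ v'=0\}$. Put $h=vv'$, $\Sigma=v^3+v'^3$ and $\tau=27+75\varepsilon$. The equation of $S_\tau$ becomes
\begin{gather*}
75\varepsilon+G(r,h)+15(2r^2-2+h)\Sigma=0,\\
G(r,h)=3r^5-30r^3+27+(60r^3+90r)h+90rh^2.
\end{gather*}
At $(r,h)=(1,0)$, the $r$-derivative of the left side is $-75+60\Sigma$. For $|\Sigma|<\frac65$ and small $\varepsilon,h$, the equation therefore has a unique holomorphic solution $r=r(\varepsilon,h,\Sigma)$ close to $1$. On this graph, $\alpha_\tau$ is a nonzero constant multiple of $\partial_\varepsilon r\,dv\wedge dv'$.

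Define $r_1(\varepsilon)$ near $1$ and $h_1(\varepsilon)$ by $h_1=2-2r_1^2$ and
\[
-75\varepsilon=G(r_1,h_1)=27(9r_1^5-30r_1^3+20r_1+1).
\]
Then $r(\varepsilon,h_1,\Sigma)=r_1$, and $S_\tau$ contains the conic $\{r=r_1,\ vv'=h_1\}$. These are the symmetric conics found by Musta\c{t}\v{a}; see~\cite[\S3.2]{Wal12}.

We form a sphere in $S_\tau$ from three pieces:
\begin{itemize}
\item the disk $\{v'=0,\ |v|\leq1\}$ in the graph;
\item the cylinder $\{|v|=1,\ v'=h/v,\ h\in[0,h_1]\}$ in the graph;
\item the disk $\{|v|\geq1\}$ in the conic, including its point at infinity.
\end{itemize}
This sphere tends to $C$ as $\varepsilon\to0$, so it represents the parallel transport of $[C]$. The two disks are holomorphic and do not contribute to the period. On the cylinder we have $dv\wedge dv'=\frac{dv}v\wedge dh$ and $\Sigma=v^3+O(h^3)$. Integrating over $v$ first, we find that $\Pi$ is a nonzero constant multiple of
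\begin{equation}\label{eq:area}
\int_0^{h_1}\partial_\varepsilon r(\varepsilon,h,0)\,dh+O(\varepsilon^4).
\end{equation}

Solving $G=-75\varepsilon$ to third order gives
\begin{multline*}
r(\varepsilon,h,0)=1+\varepsilon+2h+\tfrac15(-4\varepsilon^2+2\varepsilon h+26h^2)\\
+\tfrac1{25}(32\varepsilon^3+36\varepsilon^2h+66\varepsilon h^2+352h^3)+\cdots.
\end{multline*}
With $\rho=\varepsilon/9$, we also have
\[
r_1=1+\rho+\tfrac{12}5\rho^3+O(\rho^4),\qquad h_1=-4\rho-2\rho^2-\tfrac{48}5\rho^3+O(\rho^4).
\]
Thus~\eqref{eq:area} equals
\[
-4\rho+\tfrac{294}5\rho^2-\tfrac{26768}{25}\rho^3+O(\rho^4).
\]
Finally, $25\rho=t^{1/2}-1$. In terms of $l=\log t$, the last expression is
\[
-\frac2{25}\Bigl(l-\frac{11}{5^3}\cdot\frac{l^2}2+\frac{163}{5^6}\cdot\frac{l^3}6\Bigr)+O(l^4).\qedhere
\]
\end{proof}

\subsection{The $3$-adic period}\label{adicsub}
Let $K=\QQ_3(\omega)$, and let $\mathbb D$ be the open unit disk over $K$. We use the following basic property of rigid cohomology; see~\cite{Ber86,LS07} or the summary in~\cite[\S3]{Laz16}. Let $\mathcal S$ be a smooth formal scheme over the formal affine line over $\cO_K$. Let $\overline C$ be a closed subscheme of its special fiber lying over the origin. Then the relative de Rham cohomology of the tube $]\overline C[\,\to\mathbb D$, with its Gauss--Manin connection, is independent of $\mathcal S$. It is functorial in $\overline C$ and in the base.

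If $\overline C\cong\PP^1$, we may compute this cohomology with the constant family. In degree $2$ we obtain a horizontal trace isomorphism to $\cO_{\mathbb D}$. By functoriality, the trace commutes with any automorphism of $\mathcal S$ that preserves $\overline C$ and covers an automorphism of the base. In a fiber where $\overline C$ lifts to a curve, it is the algebraic de Rham trace on that curve.

\begin{proof}[Proof of Theorem~\ref{identities}]
Put $\sqrt{-3}=\omega-\omega^2$, $x_0'=\sqrt{-3}\,x_0$ and $\tau'=\tau/(\sqrt{-3})^5$. The pencil becomes
\[
x_1^5+x_2^5+x_3^5+\tau'x_0'^5+10x_0'^2x_1x_2x_3=0,
\]
which is defined over $\cO_K[\tau']$. We have $t=-\tau'^2/3$, and $\tau=27$ corresponds to the point $\tau'=-\sqrt{-3}$ of $\mathbb D$. On $C$ we have $x_0'=\omega x_3-\omega^2x_2$. Hence $C$ reduces to the line
\[
\overline C=\{x_1+x_2+x_3=0,\ x_0'=x_3-x_2\}
\]
in the fiber $\tau'=0$ over $\mathbb F_3$.

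At a singular point of this fiber, the $x_0'$-derivative gives $x_0'x_1x_2x_3=0$. The other derivatives then give $x_1=x_2=x_3=0$. So the only singular point is $[1:0:0:0]$, and it does not lie on $\overline C$. We may therefore take $\mathcal S$ to be the completion of the smooth locus of the family. The trace of $\alpha_\tau$ is then an analytic function $\Pi_3$ on all of $\mathbb D$.

Because the trace is horizontal, the $k$th $\tau$-derivative of $\Pi_3$ at $\tau=27$ is the algebraic trace on $C$ of $\nabla_{\partial_\tau}^k[\alpha_\tau]$. This number lies in $\QQ(\omega)$, and it is also the $k$th derivative of $\Pi$. Thus $\Pi_3$ satisfies the conclusions of Lemmas~\ref{ode} and~\ref{jet}.

Now consider the involution
\[
(x_0',x_1,x_2,x_3;\tau')\mapsto(-x_0',x_1,x_3,x_2;-\tau').
\]
It preserves the family and the line $\overline C$, and it changes the sign of $\alpha_\tau$. Hence $\Pi_3$ is an odd function of $\tau'$. That is, it is $\tau/27$ times a power series in $t$ that converges for $|t|_3<3$. By Lemma~\ref{ode}, the coefficients of this power series satisfy~\eqref{eq:rec}. Therefore $\Pi_3$ is a constant multiple of $t^{1/2}\phi(t)$. The constant is nonzero by Lemma~\ref{jet}, and the same lemma gives the three identities.
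\end{proof}

\subsection{An integral solution of the inhomogeneous equation}\label{abelsub}
Put $\ell_k=\lfloor\log_3(2k+1)\rfloor$.

\begin{lemma}\label{valuations}
We have $\ord_3c_k\geq\ell_k$ for $k\geq2$, and $\ord_3c_k-\ell_k\to\infty$. Moreover, $c_1\equiv\phi_1\equiv-1\pmod3$.
\end{lemma}

\begin{proof}
With $n=2k+1$, the recursion~\eqref{eq:rec} gives
\[
c_k=\frac{z_*^k}{15}\cdot\frac{(5n)!!}{(n!!)^3\,n!}.
\]
The valuation of the second fraction is the sum, over $y=n/3^i$ with $i\geq1$, of
\[
\Bigl\lfloor\frac{5y+1}2\Bigr\rfloor-3\Bigl\lfloor\frac{y+1}2\Bigr\rfloor-\lfloor y\rfloor.
\]
This integer is greater than $-2$, and it is nonnegative when $y<1$. Hence $\ord_3c_k\geq k-1-\ell_k$, which suffices for $k\geq5$. From~\eqref{eq:rec} we read off that $c_1=1001/160000$ and that $c_2,c_3,c_4$ have valuations $2,6,2$. It follows that $\phi_1\equiv\frac12\pmod3$.
\end{proof}

Let $s=\sqrt{1-Z}\in1+Z\ZZ_3[[Z]]$, and define
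\[
I_k=\int_0^s(Z+y^2)^k\,dy=\sum_{j=0}^k\binom kjZ^{k-j}\frac{s^{2j+1}}{2j+1}\in3^{-\ell_k}\ZZ_3[[Z]].
\]
Integration by parts gives
\begin{equation}\label{eq:Ik}
\theta I_k=(k+\tfrac12)I_k-\frac1{2s},\qquad(k+1)ZI_k=(k+\tfrac32)I_{k+1}-\frac s2.
\end{equation}
By Lemma~\ref{valuations}, the sum $I=\sum_kc_kI_k$ converges in $\frac13\ZZ_3[[Z]]$. The sums in the next proof converge for the same reason.

\begin{lemma}\label{abel}
We have $\cL I=-\frac5{24}\phi_1f$.
\end{lemma}

\begin{proof}
Iterating the first identity in~\eqref{eq:Ik} and using $\phi_0=0$, we obtain
\begin{align*}
\theta^4I&=\sum_k(k+\tfrac12)^4c_kI_k-\tfrac12\bigl(\phi_1\theta^2+\phi_2\theta+\phi_3\bigr)s^{-1},\\
\cP(\theta)I&=\sum_k\cP(k+\tfrac12)c_kI_k-\tfrac12\bigl(\phi_1(\theta^2+2\theta+\tfrac75)+\phi_2(\theta+2)+\phi_3\bigr)s^{-1}.
\end{align*}
The second identity in~\eqref{eq:Ik}, together with~\eqref{eq:rec} and $I_0=s$, gives
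\[
\kappa Z\sum_k\cP(k+\tfrac12)c_kI_k=\sum_k(k+\tfrac12)^4c_kI_k-\frac s2\phi_3.
\]
So the infinite sums cancel in $\cL I$. Substituting $\theta s^{-1}=Z/(2s^3)$ and $\theta^2s^{-1}=Z(2+Z)/(4s^5)$, we are left with
\[
\cL I=-\frac{Z}{256s^5}\Bigl(\tfrac{375}4\phi_1+\bigl(\tfrac{125}2\phi_2-32\phi_1\bigr)s^2+\bigl(125\phi_3-\tfrac92\phi_2-\tfrac{39}{20}\phi_1\bigr)s^4\Bigr).
\]
By Theorem~\ref{identities}, the expression in parentheses equals
\[
\tfrac14\phi_1(375-150s^2-s^4)=\tfrac14\phi_1(224+152Z-Z^2).\qedhere
\]
\end{proof}

\begin{proposition}\label{three}
The numbers $3^d\tm_d$ and $3^dm_d$ lie in $\ZZ_3$ and are congruent modulo $9$. They are congruent to $2\Cat_{k-1}$ modulo $3$ if $d=3k$, and to $6\binom{2d-2}{d-1}$ modulo $9$ if $3\nmid d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{abel}, the series $T^*=-24I/(5\phi_1)$ solves $\cL T^*=f$. Hence $T=T^*-T^*(0)\varpi$. Lemma~\ref{valuations} shows that $c_kI_k\in\ZZ_3[[Z]]$ for $k\neq1$, whereas $I_1=Zs+s^3/3$. Thus $T^*\in\ZZ_3[[Z]]$ and $T^*\equiv-s^3\pmod3$. Since $\varpi\in1+9\ZZ_3[[Z]]$, we conclude that $T\in\ZZ_3[[Z]]$ and
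\begin{equation}\label{eq:Tmod3}
T\equiv1-s^3\equiv1-\sqrt{1-Z^3}\equiv2\sum_{k\geq1}\Cat_{k-1}Z^{3k}\pmod3.
\end{equation}

In particular $\theta T\equiv0\pmod3$. As $\kappa$ and $\cP(0)$ are divisible by $3$, the equation $\cL T=f$ gives $\theta^4T\equiv f\pmod9$. By~\eqref{eq:fn}, the coefficient of $Z^d$ in $T$ is therefore congruent to $6\binom{2d-2}{d-1}$ modulo $9$ when $3\nmid d$.

Put $\hat q=q/z_*$. The integrality of the mirror map gives $Z\in\hat q+3\hat q^2\ZZ_3[[\hat q]]$, and $dT/dZ\equiv0\pmod3$ by~\eqref{eq:Tmod3}. Modulo $9$, the expansion of $W=T/\varpi$ in $\hat q$ thus has the same coefficients as the expansion of $T$ in $Z$. The coefficient of $\hat q^d$ in $W$ is $3^d\tm_d/400000^d$, and $400000\equiv1\pmod3$. This proves the statements about $\tm_d$.

Finally, multiply~\eqref{eq:mobius} by $3^d$. Only $k$ prime to $3$ contribute, and the $k$th term is a $\ZZ_3$-multiple of $3^{d-d/k}\cdot3^{d/k}\tm_{d/k}$. For $k>1$ this lies in $9\ZZ_3$, because either $d-d/k\geq2$, or $d=2$ and $\tm_1\in\ZZ$.
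\end{proof}

\section{Positivity and growth}\label{positivesect}
The singularity $z_*$ of $f$ is much closer to the origin than the conifold point $5^{-5}$. On the relevant complex disk the mirror map is therefore close to the identity, and crude bounds control every coefficient of $W$.

\begin{proposition}\label{positive}
We have $\tm_d>0$ and $m_d>0$ for all $d$. Both are asymptotic to $\frac12c_*d^{-5/2}q_*^{-d}$.
\end{proposition}

\begin{proof}
We work on the disk $|Z|\leq2.1$, where $|5^5z|\leq1/20$. The sequence $5^{-5n}A_n$ is decreasing, and the inner sum in~\eqref{eq:mirror} is less than $5\log5$. As series in $5^5z$, the functions $\varpi-1$ and $g$ therefore have coefficients bounded by $0.0384$ and $0.31$. Put $L=g/\varpi$. From $\sum_{n\geq1}20^{-n}=1/19$ and $\sum_{n\geq1}n20^{-n}=20/361$ we obtain
\[
|\varpi-1|<0.0021,\qquad|L|<0.017,\qquad|J-1|<0.018,\qquad|Y-1|<0.12.
\]

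The function $\hat q(Z)=Ze^L$ satisfies $|\hat q'-1|<0.036$, so it is injective on this disk. By Rouch\'e's theorem, its image contains the disk of radius $2.1e^{-0.017}>2\hat q(1)$. Hence $Z$ is a holomorphic function of $\eta=q/q_*$ on $|\eta|\leq2$, and
\[
|Z-\eta|\leq2(e^{0.034}-1)<0.07.
\]
The difference quotient $\Delta=(\hat q(1)-\hat q(Z))/(1-Z)$ satisfies $|\Delta-1|<0.036$ as well.

We can now write the series of~\eqref{eq:F} as
\begin{gather*}
F=\frac{M\,\eta\,V(\eta)}{(1-\eta)^{5/2}},\qquad M=\frac3{640}\,\hat q(1)^{-3/2},\\
V=(224+152Z-Z^2)\,U,\qquad U=\Delta^{5/2}\varpi/\hat q'.
\end{gather*}
The bounds above give $|U-1|<0.14$. Consequently, on $|\eta|\leq2$,
\[
|V-224-152\eta|\leq528\cdot0.14+(152\cdot0.07+2.1^2)\cdot1.14<93.
\]
We apply Parseval's identity on $|\eta|=2$ and the Cauchy--Schwarz inequality. This shows that the absolute values of the Taylor coefficients of $V-224-152\eta$ sum to at most $93\sqrt{4/3}<112$. In the same way,
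\begin{equation}\label{eq:Ybound}
\sum_{k\geq1}(k+1)|Y_k|q_*^k\leq0.12\sqrt{53/27}<0.17.
\end{equation}

Write $F=\sum F_dq^d$ and $\eta(1-\eta)^{-5/2}=\sum_{d\geq1}\gamma_d\eta^d$. The sequences $\gamma_d$ and $\gamma_d/d$ are both increasing. The first of these facts gives
\[
112\,M\gamma_d\leq F_dq_*^d\leq488\,M\gamma_d.
\]
The second gives $\gamma_{d-k}/(d-k)^2\leq(k+1)\gamma_d/d^2$ for $k<d$. By~\eqref{eq:F},
\[
d^2\tm_d=\sum_{k=0}^{d-1}Y_k\frac{F_{d-k}}{(d-k)^2}.
\]
Combining these statements with~\eqref{eq:Ybound}, we obtain
\[
29\leq\frac{d^4q_*^d\,\tm_d}{M\gamma_d}\leq571.
\]
In particular $\tm_d>0$. If $k>1$ divides $d$, the same bounds give $\tm_{d/k}\leq20k^4q_*^{d/2}\tm_d$. Since $q_*<10^{-5}$, equation~\eqref{eq:mobius} yields
\[
|m_d/\tm_d-1|\leq20d^3q_*^{d/2}<1.
\]
Hence $m_d>0$ and $m_d\sim\tm_d$.

Dominated convergence in the two convolutions above gives
\[
\tm_d\sim MV(1)\,Y(q_*)\,\gamma_d\,d^{-4}q_*^{-d}.
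\]
At $z=z_*$ we have $MV(1)=\frac{225}{128}\varpi J^{3/2}$ and $Y=\frac{128}{125}\varpi^{-2}J^{-3}$. The proposition follows, since $\gamma_d\sim\frac4{3\sqrt\pi}d^{3/2}$.
\end{proof}

\section{Open Gromov--Witten invariants and their denominators}\label{finalsect}
We can now assemble the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{mainB}]
Let $p\geq7$, and set $\tm_j=0$ when $j$ is not an integer. Grouping the terms of~\eqref{eq:mobius} gives
\[
m_d=\sum_{k\mid d,\ p\nmid k}\frac{\mu(k)\chi(k)}{k^2}\Bigl(\tm_{d/k}-\frac{\chi(p)}{p^2}\tm_{d/(kp)}\Bigr).
\]
This lies in $\ZZ_p$ by Theorem~\ref{goodprimes}. The multiple cover formula then gives $d^2\tm_d\in\ZZ_p$. Together with Propositions~\ref{twofive}, \ref{three} and~\ref{positive}, this shows that $N_d=3^dm_d/200$ and $3^dd_0^2\tm_d/20000$ are positive integers. This proves (iii) and the first part of (i). Part (iv) is contained in Proposition~\ref{positive}.

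The congruences in (ii) follow from Proposition~\ref{three}, because $200\equiv2\pmod9$. For the digit criterion, note that $\Cat_{k-1}=-\frac12(-4)^k\binom{1/2}{k}$ and that $\frac12=2+3+3^2+\cdots$ in $\ZZ_3$. By Lucas' theorem, $\binom{1/2}k$ is a $3$-adic unit exactly when every digit of $k$ other than the units digit is at most $1$.

It remains to show that no prime divides all the $N_d$. Such a prime would divide $N_1=2^2\cdot3\cdot5^2\cdot7$. The number $N_2=167223075$ is prime to $14$, and $N_3\equiv1\pmod3$ by (ii). Finally, $m_5=\tm_5+5600$ has $5$-adic valuation $2$ by Proposition~\ref{twofive}, so $5\nmid N_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\cite[Theorem 1.1]{Han24}, the series~\eqref{eq:potential} equals $2\sqrt{-3}\,W$ with $Q=q$. Now apply Theorem~\ref{mainB}.
\end{proof}

\begin{remark}
The factor $d_0^2$ in (iii) is needed at every prime $p\geq7$. Indeed, for $j=1,2$, Theorem~\ref{goodprimes} gives $p^{2r}\tm_{jp^r}\equiv\chi(p)^r\tm_j\pmod{p^2}$. The number $\tm_1$ is a $p$-adic unit for $p\geq11$, and $\tm_2$ is a $7$-adic unit. For the corresponding $j$ we therefore have $\ord_p\tm_{jp^r}=-2r$ for all $r$.
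\end{remark}

\begin{thebibliography}{99}

\bibitem{AFOOO26} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono. Quantum cohomology and split generation in Lagrangian Floer theory. arXiv:2606.12257, 2026.

\bibitem{Ber86} P.~Berthelot. G\'eom\'etrie rigide et cohomologie des vari\'et\'es alg\'ebriques de caract\'eristique $p$. \emph{M\'em. Soc. Math. France (N.S.)}, 23:7--32, 1986.

\bibitem{BO78} P.~Berthelot and A.~Ogus. \emph{Notes on crystalline cohomology}. Princeton University Press, 1978.

\bibitem{BV23} F.~Beukers and M.~Vlasenko. On $p$-integrality of instanton numbers. \emph{Pure Appl. Math. Q.}, 19, 2023. arXiv:2109.10427.

\bibitem{COGP91} P.~Candelas, X.~de~la Ossa, P.~Green, and L.~Parkes. A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory. \emph{Nuclear Phys. B}, 359:21--74, 1991.

\bibitem{CK99} D.~Cox and S.~Katz. \emph{Mirror symmetry and algebraic geometry}. American Mathematical Society, 1999.

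\bibitem{Fal89} G.~Faltings. Crystalline cohomology and $p$-adic Galois-representations. In \emph{Algebraic analysis, geometry, and number theory}, pages 25--80. Johns Hopkins University Press, 1989.

\bibitem{GS25} S.~Ganatra and N.~Sheridan. The cyclic open--closed map and variations of Hodge structures. arXiv:2511.04498, 2025.

\bibitem{Giv96} A.~Givental. Equivariant Gromov--Witten invariants. \emph{Internat. Math. Res. Notices}, (13):613--663, 1996.

\bibitem{Han24} S.~Haney. Open enumerative mirror symmetry for lines in the mirror quintic. arXiv:2411.07894, 2024.

\bibitem{HH26} A.~Hirschi and K.~Hugtenburg. Open Gromov--Witten invariants in genus zero and Lagrangian cobordisms. arXiv:2605.27122, 2026.

\bibitem{IP18} E.-N.~Ionel and T.~Parker. The Gopakumar--Vafa formula for symplectic manifolds. \emph{Ann. of Math. (2)}, 187:1--64, 2018.

\bibitem{JS09} H.~Jockers and M.~Soroush. Effective superpotentials for compact D5-brane Calabi--Yau geometries. \emph{Comm. Math. Phys.}, 290:249--290, 2009.

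\bibitem{KSV06} M.~Kontsevich, A.~Schwarz, and V.~Vologodsky. Integrality of instanton numbers and $p$-adic B-model. \emph{Phys. Lett. B}, 637:97--101, 2006.

\bibitem{KR10} C.~Krattenthaler and T.~Rivoal. On the integrality of the Taylor coefficients of mirror maps. \emph{Duke Math. J.}, 151:175--218, 2010.

\bibitem{LW12} G.~Laporte and J.~Walcher. Monodromy of an inhomogeneous Picard--Fuchs equation. \emph{SIGMA}, 8:056, 2012.

\bibitem{Laz16} C.~Lazda. Incarnations of Berthelot's conjecture. \emph{J. Number Theory}, 166, 2016. arXiv:1508.06787.

\bibitem{LS07} B.~Le~Stum. \emph{Rigid cohomology}. Cambridge Tracts in Mathematics 172. Cambridge University Press, 2007.

\bibitem{LLY97} B.~Lian, K.~Liu, and S.-T.~Yau. Mirror principle I. \emph{Asian J. Math.}, 1:729--763, 1997.

\bibitem{LY98} B.~Lian and S.-T.~Yau. Integrality of certain exponential series. In \emph{Algebra and geometry (Taipei, 1995)}, pages 215--227. International Press, 1998.

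\bibitem{MW09} D.~Morrison and J.~Walcher. D-branes and normal functions. \emph{Adv. Theor. Math. Phys.}, 13:553--598, 2009.

\bibitem{PSW08} R.~Pandharipande, J.~Solomon, and J.~Walcher. Disk enumeration on the quintic 3-fold. \emph{J. Amer. Math. Soc.}, 21:1169--1209, 2008.

\bibitem{SV09} A.~Schwarz and V.~Vologodsky. Integrality theorems in the theory of topological strings. \emph{Nuclear Phys. B}, 821:506--534, 2009.

\bibitem{SVW17} A.~Schwarz, V.~Vologodsky, and J.~Walcher. Integrality of framing and geometric origin of 2-functions. arXiv:1702.07135, 2017.

\bibitem{Wal12} J.~Walcher. On the arithmetic of D-brane superpotentials. Lines and conics on the mirror quintic. \emph{Commun. Number Theory Phys.}, 6:279--337, 2012.

\end{thebibliography}

\end{document}
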